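\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\HI}{HI}

\begin{document}

\title{Tight Worst-case Complexity Bounds of Filter Methods for Nonlinear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filter methods drive several widely used nonlinear programming solvers, yet their global convergence theory is only asymptotic. We determine the worst-case iteration complexity of the two standard ones. The trust-region method of Fletcher, Leyffer, and Toint reaches an $\epsilon$-critical point, unless its restoration phase fails, within $\OO(\epsilon^{-4})$ iterations and without any constraint qualification. The bound drops to $\OO(\epsilon^{-2}\log(1/\epsilon))$ when increases of the objective are controlled by the constraint violation, and a wider filter margin then removes the logarithm. We next consider the line-search method of W\"achter and Biegler. Its complexity is governed by the two exponents of its switching condition, and is of order $\epsilon^{-310/11}$ for the values used in IPOPT. Each of these bounds is attained by problems in three variables. The upper bounds rest on a weighted hypervolume of the region that the filter dominates.
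\end{abstract}

\section{Introduction}

An algorithm for constrained optimization has to balance two goals: decreasing the objective function $f$ and decreasing the constraint violation $h$. Merit functions combine them through a penalty parameter. Filter methods, introduced by Fletcher and Leyffer~\cite{FL}, keep them apart and compare points by Pareto dominance. They are implemented in the solvers filterSQP, IPOPT~\cite{IPOPT}, and Uno~\cite{Uno}.

A filter is a list of pairs $(h,f)$ taken from earlier iterates, and a trial point is rejected unless it improves sufficiently on each of them. An iteration is of $f$-type when its model promises a decrease of $f$, which is then enforced. Otherwise it is of $h$-type: $f$ may increase, and the current pair joins the filter. When no step can be found, a restoration phase looks for a less infeasible point. Global convergence was proved for trust-region sequential quadratic programming (SQP) in~\cite{FLT,FGLTW}, for interior-point methods in~\cite{UUV}, and for line-search methods in~\cite{WB}, and the theory is still being extended~\cite{XS}. These results concern limit points and give no estimate of the number of iterations.

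Such estimates, known as worst-case complexity (WCC) bounds, are available for most other classes of methods~\cite{CGTbook}. Without constraints, steepest descent needs $\OO(\epsilon^{-2})$ iterations to bring the gradient norm below $\epsilon$, and Cartis, Gould, and Toint~\cite{CGT10} showed this order to be essentially sharp. With constraints, there are bounds for two-phase methods~\cite{CGT14,BGMST}, trust funnels~\cite{CRS}, and inexact restoration~\cite{BM}. Line-search SQP with a merit function has a bound of $\OO(\epsilon^{-2})$~\cite{COR,SR}, and sequential cubic programming has one of $\OO(\epsilon^{-3/2})$~\cite{DO}. To the best of our knowledge, neither upper nor lower bounds were known for the filter methods above. The difficulty is that they provide no merit function, and that an old filter entry can shorten much later steps.

A similar lack of monotonicity arises in multiobjective optimization. Cust\'odio, Diouane, Garmanjani, and Riccietti~\cite{CDGR} overcame it for Direct Multisearch by noting that each sufficiently nondominated point adds a cube of known size to the dominated region. The hypervolume of that region can thus serve as a potential function. The idea has since been applied to other methods that approximate Pareto fronts (see~\cite{LL} and the references therein).

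In this work, we carry that idea to nonlinear programming. For the trust-region method of Fletcher, Leyffer, and Toint~\cite{FLT}, we prove a bound of $\OO(\epsilon^{-4})$ iterations. It becomes $\OO(\epsilon^{-2}\log(1/\epsilon))$ if $h$-type iterations increase $f$ by $\OO(h)$, which holds under standard regularity and convexity conditions with a Newton restoration phase. Both bounds are attained with exact Hessians, with every trial step accepted and no call to restoration. For the line-search method of W\"achter and Biegler~\cite{WB}, with switching exponents $s_f>s_h>1$ and a restoration phase that increases $f$ by $\OO(h)$, the exact order is
\[
\epsilon^{-2\left(\frac{s_f}{s_h}+\frac{s_f-1}{s_h-1}-1\right)},
\]
and it is $\epsilon^{-2}\log(1/\epsilon)$ when $s_f=s_h$. Hence, in the worst case, neither method matches the bound known for merit functions. We also give a small change to the filter that recovers $\OO(\epsilon^{-2})$.

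A qualitative area argument already appears in~\cite{FGLTW}, where it shows that the filter entries become feasible in the limit. Neither that argument nor the count in~\cite{CDGR} yields the right exponents here. We instead weight the hypervolume, in the sense of~\cite{ZBT}, by a power of $h$, and use it to bound the \emph{total increase} of $f$ along the run. The lower bounds use Hermite interpolation, as in~\cite{CGT10}, applied to trajectories that repeatedly climb and descend along the boundary of the filter.

Section~\ref{sec:prelim} introduces the criticality measure. The trust-region method is analyzed in full generality in Section~\ref{sec:tr}, and under bounded deterioration in Section~\ref{sec:bd}. Section~\ref{sec:ls} treats the line-search method, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

We consider the problem
\begin{equation}\label{nlp}
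\min_{x\in\R^n} f(x)\quad\text{s.t.}\quad c_i(x)=0,\ i\in\mathcal{E},\qquad c_i(x)\le 0,\ i\in\mathcal{I},
\end{equation}
where all functions are continuously differentiable. We write $g=\nabla f$, $J$ for the Jacobian of $c$, $t^{\pm}=\max\{\pm t,0\}$, and $\|\cdot\|$ for the $\ell_\infty$-norm. The constraint violation is
\[
h(x):=\sum_{i\in\mathcal{E}}|c_i(x)|+\sum_{i\in\mathcal{I}}c_i(x)^+ .
\]
For multipliers in $\Lambda:=\{\lambda:\lambda_i\ge0,\ i\in\mathcal{I}\}$, set
\[
r(x,\lambda):=\|g(x)+J(x)^\top\lambda\|_1+\sum_{i\in\mathcal{I}}\lambda_i c_i(x)^- ,
\]
\[
\chi(x):=\inf_{\lambda\in\Lambda}r(x,\lambda),\qquad
\mu(x):=\inf_{\lambda\in\Lambda}\frac{r(x,\lambda)}{\max\{1,\|\lambda\|\}} .
\]
Here $\chi$ is the KKT residual and $\mu$ is a scaled residual of the kind used in~\cite{CGT14}. At a feasible point, $\mu$ vanishes exactly when the Fritz John conditions hold.

\begin{definition}
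Given $\epsilon\in\,]0,1/2]$, a point $x$ is $\epsilon$-critical if $\mu(x)\le\epsilon$ and $h(x)\le\epsilon^2$.
\end{definition}

Our upper bounds therefore also hold for the weaker test $h(x)\le\epsilon$. In our lower bounds, $\mu>\epsilon$ at every iterate but the last, so the feasibility tolerance plays no role.

At a feasible point $x$, the Mangasarian--Fromovitz constraint qualification (MFCQ) is equivalent to the existence of $\omega>0$ such that
\begin{equation}\label{cq}
\|J(x)^\top\lambda\|_1+\sum_{i\in\mathcal{I}}\lambda_i c_i(x)^-\;\ge\;\omega\|\lambda\|,\qquad\forall\lambda\in\Lambda .
\end{equation}
Under this condition the scaling in $\mu$ is harmless.

\begin{lemma}\label{lem:kkt}
If \eqref{cq} holds at $x$, then $\chi(x)\le\max\{1,2\|g(x)\|_1/\omega\}\,\mu(x)$.
\end{lemma}
\begin{proof}
Let $G=\|g(x)\|_1$, $\lambda\in\Lambda$, and $r=r(x,\lambda)$. Then $\chi(x)\le\min\{r,G\}$ and $\omega\|\lambda\|\le r+G$. Hence $\omega\|\lambda\|\chi(x)\le 2Gr$, and the claim follows.
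\end{proof}

The next lemma relates $\mu$ to the SQP subproblem, whose feasible set is
\[
\D(x,\rho):=\left\{d:\ \|d\|\le\rho,\ \ \begin{aligned}c_i(x)+\nabla c_i(x)^\top d&=0,\ i\in\mathcal{E}\\ c_i(x)+\nabla c_i(x)^\top d&\le0,\ i\in\mathcal{I}\end{aligned}\right\}.
\]

\begin{lemma}\label{lem:lp}
Let $\rho\in\,]0,1]$.
\begin{enumerate}
\item If $\mu(x)\ge\epsilon$ and $h(x)\le\epsilon\rho$, some $d\in\D(x,\rho)$ satisfies $g(x)^\top d\le h(x)-\epsilon\rho$.
\item If \eqref{cq} holds at $x$ and $h(x)\le\omega\rho$, then $\D(x,\rho)\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
By linear programming duality, the minimum of $g(x)^\top d$ over $\D(x,\rho)$, taken as $+\infty$ if the set is empty, is the supremum over $\lambda\in\Lambda$ of
\[
\lambda^\top c(x)-\rho\|g(x)+J(x)^\top\lambda\|_1\;\le\;\|\lambda\|h(x)-\rho\,r(x,\lambda).
\]
In case 1, the right-hand side is at most $\max\{1,\|\lambda\|\}(h(x)-\epsilon\rho)\le h(x)-\epsilon\rho$. In case 2, replace $g(x)$ by $0$. The right-hand side is then at most $\|\lambda\|(h(x)-\omega\rho)\le0$.
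\end{proof}

From now on, a subscript $k$ on $f$, $g$, $h$, $J$, or $\mu$ denotes evaluation at the iterate $x_k$.

\section{Trust-region Filter SQP}\label{sec:tr}

Given $\beta,\gamma\in\,]0,1[$, a point $x$ is \emph{acceptable} to a pair $(\tilde h,\tilde f)$ if
\[
h(x)\le\beta\tilde h\quad\text{or}\quad f(x)+\gamma h(x)\le\tilde f .
\]
It is acceptable to a filter if it is acceptable to all its pairs. Algorithm~\ref{alg:tr} is the method of~\cite{FLT} with a stopping test. We keep dominated pairs in the filter, which does not affect acceptability. In~\cite{FLT}, the restoration phase must also deliver a feasible subproblem. Our upper bounds do not need this requirement, and our examples never call restoration.

\begin{algorithm}[ht]
\textbf{Initialization.} Choose $\beta,\gamma,\sigma\in\,]0,1[$, $0<\rho^\circ\le\rho^{\max}$, $u>0$, and $x_0$ with $h_0\le\beta u$. Set $\F_0=\{(u,-\infty)\}$.

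\textbf{For} $k=0,1,2,\ldots$
\begin{enumerate}
\item \textbf{Stopping test:} Stop if $x_k$ is $\epsilon$-critical. Otherwise choose a symmetric matrix $B_k$ and a radius $\rho\in[\rho^\circ,\rho^{\max}]$.
\item \textbf{Restoration:} If $\D(x_k,\rho)=\emptyset$, the iteration is of $h$-type. Set $\F_{k+1}=\F_k\cup\{(h_k,f_k)\}$, obtain from the restoration phase a point $x_{k+1}$ acceptable to $\F_{k+1}$ (stop if this fails), and end the iteration.
\item \textbf{Trial step:} Let $d$ be a global minimizer of $q_k(d)=g_k^\top d+\frac12d^\top B_kd$ over $\D(x_k,\rho)$, and let $\Delta q=-q_k(d)$. If $x_k+d$ is not acceptable to $\F_k\cup\{(h_k,f_k)\}$, or if $\Delta q>0$ and $f_k-f(x_k+d)<\sigma\Delta q$, halve $\rho$ and return to Step 2.
\item \textbf{Update:} Set $x_{k+1}=x_k+d$. If $\Delta q>0$, the iteration is of $f$-type and $\F_{k+1}=\F_k$. Otherwise it is of $h$-type and $\F_{k+1}=\F_k\cup\{(h_k,f_k)\}$.
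\end{enumerate}
\caption{Trust-region filter SQP.}\label{alg:tr}
\end{algorithm}

By construction, $x_{k+1}$ is acceptable both to $\F_{k+1}$ and to $(h_k,f_k)$. In particular, $h_k\le\beta u$ for all $k$. We make two assumptions throughout. Both hold if the problem functions are twice continuously differentiable and the sampled points and the matrices $B_k$ are bounded, as is assumed in~\cite{FLT}.

\begin{assumption}\label{as:smooth}
All points sampled by the algorithm lie in a convex set $X$. There is $L\ge1$ such that, for all $x,x+d\in X$, $w\in\R^n$, and $k$,
\[
\|g(x)\|_1\le L,\qquad \|J(x)w\|_1\le L\|w\|,\qquad \|B_kw\|_1\le L\|w\|,
\]
\[
|f(x+d)-f(x)-g(x)^\top d|\le\tfrac L2\|d\|^2,\qquad \|c(x+d)-c(x)-J(x)d\|_1\le\tfrac L2\|d\|^2 .
\]
\end{assumption}

\begin{assumption}\label{as:bound}
There are constants such that $f_{\min}\le f_k\le f_{\max}$ for all $k$.
\end{assumption}

Let $k_\epsilon$ be the number of iterations completed before the algorithm stops. Fix any integer $K\le k_\epsilon$, let $H$ be the set of $h$-type iterations $k<K$, and let
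\[
R:=\sum_{k\in H}(f_{k+1}-f_k)^+
\]
be the total increase of $f$. All our estimates are uniform in $K$, so a bound on $K$ is a bound on $k_\epsilon$. Hidden constants depend only on $n$, the algorithmic parameters, and the constants in the assumptions. We call a bound \emph{tight} if, for every choice of the parameters, its order is attained by a family of problems, indexed by small $\epsilon$, that satisfy the assumptions with constants independent of $\epsilon$.

Progress of the filter will be measured as follows.

\begin{definition}[\cite{ZBT}]
The hypervolume of a finite set $A\subset\R^2$, with reference point $z$ and weight $w\ge0$, is the integral $\HI_w(A)$ of $w$ over $\bigcup_{a\in A}[a,z]$, where $[a,z]$ is the box with corners $a$ and $z$.
\end{definition}

The next lemma is a weighted counterpart of~\cite[Lemma 3.1]{CDGR}.

\begin{lemma}\label{lem:hv}
Let $\nu\in\,]0,1]$ and $0<\tau\le u$. Consider finitely many pairs $(h_k,\varphi_k)$ with $h_k\in[\tau,u]$, such that all intervals $[\varphi_k,\varphi_k+\gamma h_k^\nu]$ lie in one interval of length $W$ and
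\begin{equation}\label{nondom}
h_k\le\beta h_j\quad\text{or}\quad\varphi_k+\gamma h_k^\nu\le\varphi_j,\qquad\text{whenever } j<k .
\end{equation}
Then, for every $\theta\in[0,1]$,
\[
\sum_k h_k^\theta\;\le\;\frac{W}{\gamma(1-\beta)}\int_{\beta\tau}^{u}t^{\theta-\nu-1}\,dt .
\]
\end{lemma}
\begin{proof}
Let $\bar\varphi$ be the upper end of the common interval. Take $z=(u,\bar\varphi)$, $a_k=(\beta h_k,\varphi_k)$, and the weight $w(t,\varphi)=t^{\theta-\nu-1}$, which decreases in $t$. The open box
\[
]\beta h_k,h_k[\;\times\;]\varphi_k,\varphi_k+\gamma h_k^\nu[
\]
lies in $[a_k,z]$. By \eqref{nondom}, it is disjoint from $[a_j,z]$ for all $j<k$. Adding $a_k$ to the earlier points thus increases $\HI_w$ by at least
\[
(1-\beta)h_k\cdot\gamma h_k^\nu\cdot h_k^{\theta-\nu-1}=\gamma(1-\beta)h_k^\theta .
\]
The final hypervolume is at most $W\int_{\beta\tau}^u t^{\theta-\nu-1}dt$.
\end{proof}

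To apply Lemma~\ref{lem:hv}, the filter entries must be kept away from $h=0$. We obtain this from a quantitative version of the main argument of~\cite{FLT}, in which Lemma~\ref{lem:lp} takes the place of MFCQ. Define
\[
a:=\min\left\{\rho^\circ,\,u,\,\frac{\min\{\beta,\sigma,1-\sigma\}}{4L}\right\},\qquad \tau:=\frac{a\epsilon^2}{8}.
\]

\begin{lemma}\label{lem:small}
Let Assumption~\ref{as:smooth} hold. If $x_k$ is not $\epsilon$-critical and $h_k\le\tau$, then iteration $k$ is of $f$-type and $f_k-f_{k+1}\ge2\sigma\tau$. Moreover, every iteration tries at most $2+\log_2(L\rho^{\max}/\tau)$ radii.
\end{lemma}
\begin{proof}
By induction, we may assume that every pair in $\F_k$ has first component at least $\tau$. Since $h_k\le\tau\le\epsilon^2$, we have $\mu_k>\epsilon$.

Let $\rho\in[a\epsilon/2,a\epsilon]$. Then $h_k\le\epsilon\rho/4$ and $L\rho\le\epsilon/4$. By Lemma~\ref{lem:lp}, $\D(x_k,\rho)\neq\emptyset$ and
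\[
\Delta q\;\ge\;\epsilon\rho-h_k-\tfrac L2\rho^2\;\ge\;\tfrac12\epsilon\rho\;\ge\;2\tau .
\]
It follows that $L\rho^2\le La\epsilon\rho\le2La\,\Delta q$. Assumption~\ref{as:smooth} now gives
\[
f_k-f(x_k+d)\ge\Delta q-L\rho^2\ge\sigma\Delta q,
\]
\[
h(x_k+d)\le\tfrac L2\rho^2\le\min\{4La\tau,\,La\,\Delta q\}\le\min\{\beta\tau,\,\sigma\Delta q\}.
\]
So $x_k+d$ is acceptable to $\F_k$ and to $(h_k,f_k)$, and the step is accepted.

The initial radius is at least $a\epsilon$, so halving cannot skip the interval $[a\epsilon/2,a\epsilon]$. For larger radii the set $\D(x_k,\rho)$ is larger, hence nonempty, and $\Delta q\ge2\tau$ still holds. Whichever radius is accepted, the iteration is of $f$-type and decreases $f$ by at least $2\sigma\tau$.

In this case, all radii tried are at least $a\epsilon/2\ge\tau/L$. If instead $h_k>\tau$, any $d\in\D(x_k,\rho)$ satisfies $h_k\le\|J_kd\|_1\le L\rho$, so restoration is called as soon as $\rho\le\tau/L$.
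\end{proof}

We first bound the $h$-type iterations.

\begin{theorem}\label{thm:h}
Under Assumptions~\ref{as:smooth} and~\ref{as:bound}, Algorithm~\ref{alg:tr} satisfies
\[
|H|=\OO(\epsilon^{-2})\qquad\text{and}\qquad\sum_{k\in H}h_k=\OO(\log(1/\epsilon)).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:small}, $h_k>\tau$ for $k\in H$. Since $x_k$ is acceptable to $\F_k$, condition \eqref{nondom} holds on $H$ with $\varphi_k=f_k$ and $\nu=1$. Apply Lemma~\ref{lem:hv} with $W=f_{\max}-f_{\min}+\gamma u$, first with $\theta=0$ and then with $\theta=1$.
\end{proof}

An $f$-type iteration with $h_k>\tau$ may decrease $f$ by an arbitrarily small amount. The next theorem accounts for these iterations too.

\begin{theorem}\label{thm:count}
Under Assumptions~\ref{as:smooth} and~\ref{as:bound}, Algorithm~\ref{alg:tr} satisfies $K=\OO((1+R)\epsilon^{-2})$.
\end{theorem}
\begin{proof}
Only $h$-type iterations increase $f$, so
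\[
V:=\sum_{k<K}(f_k-f_{k+1})^+\le f_{\max}-f_{\min}+R .
\]
Since $x_{k+1}$ is acceptable to $(h_k,f_k)$,
\begin{equation}\label{self}
h_{k+1}\le\beta h_k\quad\text{or}\quad f_k-f_{k+1}\ge\gamma h_{k+1}.
\end{equation}
Let $S=\{k<K: h_k>\tau,\ h_{k+1}\le\beta h_k\}$. By Lemma~\ref{lem:small} and \eqref{self}, each $k\notin S$ decreases $f$ by at least $\min\{2\sigma,\gamma\beta\}\tau$. Hence
\[
K-|S|\le\frac{V}{\min\{2\sigma,\gamma\beta\}\tau}.
\]
To bound $|S|$, let $\ell_k=\log\max\{1,h_k/(\beta\tau)\}$, so that $\ell_k\geq0$ and $\ell_0\le u/\tau$. If $k\in S$, then $\ell_{k+1}\le\ell_k-\log(1/\beta)$. For any $k$, the first alternative in \eqref{self} gives $\ell_{k+1}\le\ell_k$, and the second gives $\ell_{k+1}\le h_{k+1}/(\beta\tau)\le(f_k-f_{k+1})/(\gamma\beta\tau)$. Summing over $k$,
\[
|S|\log(1/\beta)\le\frac u\tau+\frac{V}{\gamma\beta\tau}.\qedhere
\]
\end{proof}

As $R\le(f_{\max}-f_{\min})|H|$, the two theorems and Lemma~\ref{lem:small} give the general bound.

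\begin{corol}\label{cor:tr}
Under Assumptions~\ref{as:smooth} and~\ref{as:bound}, Algorithm~\ref{alg:tr} finds an $\epsilon$-critical point, or its restoration phase fails, within $\OO(\epsilon^{-4})$ iterations. Outside the restoration phase, it uses $\OO(\epsilon^{-4}\log(1/\epsilon))$ subproblems and function evaluations.
\end{corol}

We now show that the exponent $4$ is exact. The examples rely on piecewise quintic Hermite interpolation.

\begin{lemma}\label{lem:herm}
Consider finitely many nodes $t_k$ with gaps $s_k=t_{k+1}-t_k\in\,]0,1]$, and data such that
\[
|v_{k+1}-v_k|\le C_0s_k^2,\qquad |v_k'|,|v_{k+1}'|\le C_0s_k,\qquad |v_k''|,|v_{k+1}''|\le C_0 .
\]
There is a $C^2$ function on $\R$ with value $v_k$ and derivatives $v_k'$, $v_k''$ at each $t_k$, whose first two derivatives are bounded by an absolute multiple of $C_0$. It is affine on every gap whose data come from an affine function.
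\end{lemma}
\begin{proof}
At $t_k+\xi s_k$, $\xi\in[0,1]$, the quintic interpolant equals $v_k$ plus a combination of five fixed polynomials in $\xi$. The coefficients are $v_{k+1}-v_k$, $s_kv_k'$, $s_kv'_{k+1}$, $s_k^2v_k''$, and $s_k^2v''_{k+1}$, each at most $C_0s_k^2$ in size. At both ends, add a node at distance one, with the same value and zero derivatives, and continue by a constant.
\end{proof}

Set $\varrho:=\min\{1,\rho^\circ,\beta u\}$, $e:=16\epsilon^2$, and $N:=\lfloor\varrho^2/e\rfloor$, with $\epsilon$ small enough that $N\geq1$. The next lemma turns a prescribed sequence of pairs into a sequence of SQP iterates.

\begin{lemma}\label{lem:real}
Let $f_k\in[-4,0]$ and $h_k\in[0,\varrho^2]$ be given for $0\le k\le K$, and $s_k\in[\sqrt e,\varrho]$ and $b_k\in\,]0,1]$ for $k<K$. Let $h_K=s_K=0$ and $b_K=1$. Suppose that, for some $C_0\ge1$ and all $k<K$,
\begin{equation}\label{compat}
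|f_{k+1}-f_k|+h_k+h_{k+1}\le C_0s_k^2,\qquad b_{k+1}s_{k+1}\le C_0s_k .
\end{equation}
Then there are a $C^2$ problem in $\R^3$ with one equality constraint, and points $x_k$ with $f(x_k)=f_k$ and $h(x_k)=h_k$, such that:
\begin{enumerate}
\item the Hessian of the Lagrangian at $x_k$ is $B_k=\operatorname{diag}(b_k,1,0)$ for every multiplier, and $J_k=(0,0,1)$;
\item Assumption~\ref{as:smooth} holds on $\R^3$ with $L$ depending only on $C_0$, and \eqref{cq} holds everywhere with $\omega=1$;
\item $\mu_k\ge2\epsilon$ for $k<K$, and $\mu_K=0$;
\item $d_k=x_{k+1}-x_k$ is the unique minimizer of $q_k$ subject to the linearized constraint, $\|d_k\|\le\varrho$, and
\begin{equation}\label{pred}
-q_k(d_k)=\tfrac12b_ks_k^2+\tfrac e8-h_k,\qquad -g_k^\top d_k=b_ks_k^2+\tfrac e4-h_k .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_k=(t_k,z_k,y_k)$, with $t_k=\sum_{j<k}s_j$, $z_k=2\epsilon k$, and $y_k=-\sum_{j<k}h_j$. By \eqref{compat}, Lemma~\ref{lem:herm} provides functions with
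\begin{align*}
(\phi,\phi',\phi'')(t_k)&=(f_k+h_k,\,-b_ks_k,\,b_k),\\
(\psi,\psi',\psi'')(t_k)&=\Big(\sum_{j\le k}h_j,\,0,\,0\Big),\\
(\zeta,\zeta',\zeta'')(z_k)&=(0,\,-2\epsilon,\,1),
\end{align*}
except that we take $\zeta'(z_K)=0$. Define
\[
c(t,z,y)=y+\psi(t),\qquad f(t,z,y)=\phi(t)+\zeta(z)-c(t,z,y).
\]
Then $c(x_k)=h_k$ and $f(x_k)=f_k$, and items 1 and 2 hold. For $k<K$ we have $g_k=(-b_ks_k,-2\epsilon,-1)^\top$, so
\[
r(x_k,\lambda)\ge2\epsilon+|\lambda-1|\ge2\epsilon\max\{1,|\lambda|\}.
\]
Also $r(x_K,1)=0$, which proves item 3. The linearized constraint fixes the last component of the step at $-h_k$. Minimizing $q_k$ over the other two gives $d_k=(s_k,2\epsilon,-h_k)^\top$, and item 4 follows.
\end{proof}

We use two kinds of steps in Lemma~\ref{lem:real}.
\begin{itemize}
\item A \emph{descent step} has $h_k=0$, $b_k=1$, $f_{k+1}=f_k-s_k^2$, and $h_{k+1}\in\{0,s_k^2\}$. By \eqref{pred}, $0<\Delta q\le s_k^2$. Algorithm~\ref{alg:tr} accepts it as an $f$-type step, provided that $x_{k+1}$ is acceptable to $\F_k$.
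\item An \emph{ascent step} has $h_k\ge e$, $b_ks_k^2=h_k/2$, and $h_{k+1}=0$. By \eqref{pred}, $\Delta q<0$. Algorithm~\ref{alg:tr} accepts it as an $h$-type step.
\end{itemize}
A \emph{block} is a run of descent steps followed by one ascent step, in which only the last descent step has $h_{k+1}\ne0$. Feasible points are acceptable to every filter, and all our points are acceptable to $(u,-\infty)$. So Algorithm~\ref{alg:tr} follows a sequence of blocks, for any initial radii, as long as the point where each ascent starts is acceptable to the pairs where the earlier ascents started.

\begin{theorem}\label{thm:low4}
The bound $\OO(\epsilon^{-4})$ is tight, even for problems in $\R^3$ with one equality constraint whose gradient never vanishes, and with exact Hessians.
\end{theorem}
\begin{proof}
Use blocks $i=1,\dots,N$, where block $i$ starts at $f=-(i-1)e$. It has $N$ descent steps with $s_k=\sqrt e$, followed by an ascent step with
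\[
h_k=e,\qquad s_k=\varrho,\qquad b_k=\frac{e}{2\varrho^2},\qquad f_{k+1}=f_k+(N-1)e .
\]
Since $Ne\le\varrho^2\le1$, we have $f_k\in[-2,0]$, and \eqref{compat} holds with $C_0=2$. The $i$th ascent starts at the pair $(e,-(N+i-1)e)$. The objective value there is at least $e>\gamma e$ below that of each earlier such pair, so the point is acceptable. Hence $k_\epsilon=N(N+1)=\Omega(\epsilon^{-4})$.
\end{proof}

\section{Trust-region Filter SQP with Bounded Deterioration}\label{sec:bd}

In the last example, a violation of order $\epsilon^2$ is removed at the price of an increase of order one in $f$. We now exclude this behavior.

\begin{assumption}\label{as:det}
There is $\kappa>0$ such that $f_{k+1}\le f_k+\kappa h_k$ at every $h$-type iteration.
\end{assumption}

We first show that this holds in a standard setting. The following condition is a consequence of MFCQ at the feasible points of $X$ when $X$ is compact.

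\begin{assumption}\label{as:cq}
There are $\omega,\bar h>0$ such that \eqref{cq} holds at every $x\in X$ with $h(x)\le\bar h$.
\end{assumption}

Under this assumption and for small $\epsilon$, Lemma~\ref{lem:kkt} shows that $\epsilon$-critical points have an unscaled KKT residual of $\OO(\epsilon)$. Let $\hat h=\min\{\bar h,\omega,\omega\rho^\circ,\omega^2/L\}$. If $y\in X$ and $h(y)\le\hat h$, Lemma~\ref{lem:lp} shows that a shortest solution $v(y)$ of the linearized constraints at $y$ satisfies $\|v(y)\|\le h(y)/\omega\le\min\{1,\rho^\circ\}$. By \emph{Newton restoration} we mean the iteration $y_0=x_k$, $y_{j+1}=y_j+v(y_j)$, stopped at the first point acceptable to the updated filter.

\begin{lemma}\label{lem:det}
Let Assumptions~\ref{as:smooth}, \ref{as:bound}, and~\ref{as:cq} hold. Suppose that $w^\top B_kw\ge\omega\|w\|^2$ whenever $\nabla c_i(x_k)^\top w=0$ for all $i\in\mathcal{E}$, and that Newton restoration is used when $h_k\le\hat h$. Then Assumption~\ref{as:det} holds.
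\end{lemma}
\begin{proof}
If $h_k>\hat h$, any $\kappa\ge(f_{\max}-f_{\min})/\hat h$ will do. Let $h_k\le\hat h$. In Newton restoration,
\begin{equation}\label{newton}
h(y_{j+1})\le\frac{L}{2\omega^2}h(y_j)^2\le\frac12h(y_j).
\end{equation}
Hence $\|x_{k+1}-x_k\|\le2h_k/\omega$ and $f_{k+1}-f_k\le2Lh_k/\omega$.

Now let $d$ be a step accepted with radius $\rho$ and $q_k(d)\ge0$. If $\rho\le h_k/\omega$, then $f_{k+1}-f_k\le Lh_k/\omega$. Otherwise $v=v(x_k)$ belongs to the convex set $\D(x_k,\rho)$. The first-order optimality of $d$ then gives
\[
\tfrac\omega2\|v-d\|^2\le q_k(v)-q_k(d)\le q_k(v)\le2L\|v\|\le2Lh_k/\omega .
\]
Thus $\|d\|^2=\OO(h_k)$, and $f_{k+1}-f_k\le q_k(d)+L\|d\|^2\le q_k(v)+L\|d\|^2=\OO(h_k)$.
\end{proof}

The complexity now improves, although it does not reach that of steepest descent.

\begin{theorem}\label{thm:log}
Under Assumptions~\ref{as:smooth}, \ref{as:bound}, and~\ref{as:det}, Algorithm~\ref{alg:tr} satisfies $k_\epsilon=\OO(\epsilon^{-2}\log(1/\epsilon))$. This bound is tight, even under the hypotheses of Lemma~\ref{lem:det} and with exact Hessians.
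\end{theorem}
\begin{proof}
By Theorem~\ref{thm:h}, $R\le\kappa\sum_{k\in H}h_k=\OO(\log(1/\epsilon))$. The upper bound follows from Theorem~\ref{thm:count}.

For the lower bound, fix an integer $Q>\max\{2,1/\beta\}$ and let $M=\lfloor\log_QN\rfloor$. For $i=1,\dots,Q^M$, let $Q^{l(i)}$ be the largest power of $Q$ dividing $i$, and set $\eta_i=Q^{l(i)}e\le\varrho^2$. Block $i$ starts at $f=-(i-1)e$ and, with $l=l(i)$, consists of:
\begin{itemize}
\item $3Q^l-\sum_{j=1}^lQ^j\ge Q^l$ descent steps with $s_k^2=e$;
\item $l$ descent steps with $s_k^2=Qe,Q^2e,\dots,Q^le$;
\item an ascent step with $h_k=s_k^2=\eta_i$, $b_k=1/2$, and $f_{k+1}=f_k+3\eta_i-e$.
\end{itemize}
The descent steps lower $f$ by $3\eta_i$ in total, and the last one has $s_k^2=\eta_i$. Thus $f_k\in[-4,0]$, and \eqref{compat} holds with $C_0=4+Q$. The ascent starts at the pair $(\eta_i,\hat f_i)$, where $\hat f_i=-(i-1)e-3\eta_i$. We claim that, for $j<i$,
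\begin{equation}\label{sep}
\eta_i<\beta\eta_j\qquad\text{or}\qquad\hat f_j-\hat f_i\ge\eta_i\ge\eta_j .
\end{equation}
If $l(i)<l(j)$, the first alternative holds. If $l(i)=l(j)$, then $Q^{l(i)}$ divides $i-j$, so $\hat f_j-\hat f_i=(i-j)e\ge\eta_i$. If $l(i)>l(j)$, then $\hat f_j-\hat f_i\ge3(\eta_i-\eta_j)\ge\eta_i$.

By \eqref{sep}, the algorithm follows all the blocks. Assumption~\ref{as:det} holds with $\kappa=3$, the reduced Hessians have eigenvalues in $[1/2,1]$, and restoration is never called. For each $l<M$ there are $Q^{M-l}(1-1/Q)$ blocks with $l(i)=l$, each of length at least $Q^l$. Therefore
\[
k_\epsilon\ge MQ^M(1-1/Q)=\Omega(\epsilon^{-2}\log(1/\epsilon)).\qedhere
\]
\end{proof}

\begin{remark}
In the setting of Lemma~\ref{lem:det}, the work done near feasibility by the restoration phase fits in the same bound. By \eqref{newton} and Lemma~\ref{lem:small}, a call with $h_k\le\hat h$ succeeds within $\lceil\log_2(h_k/(\beta\tau))\rceil\le h_k/(\beta\tau)$ steps. By Theorem~\ref{thm:h}, these steps add up to $\OO(\epsilon^{-2}\log(1/\epsilon))$. There are only $\OO(1)$ other calls, by Lemma~\ref{lem:hv} with $\hat h$ in place of $\tau$.
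\end{remark}

The logarithm arises because every scale of $h$ contributes equally to $R$. A wider margin breaks this balance. Fix $\nu\in\,]0,1[$ and modify Algorithm~\ref{alg:tr} as follows: at an $h$-type iteration, store the pair $(h_k,f_k-\gamma h_k^\nu)$, and require trial points with $\Delta q\le0$ to be acceptable to that pair as well.

\begin{theorem}
Under Assumptions~\ref{as:smooth} and~\ref{as:bound}, the modified algorithm satisfies $k_\epsilon=\OO(\epsilon^{-2-2\nu})$. If Assumption~\ref{as:det} also holds, then $k_\epsilon=\OO(\epsilon^{-2})$, and this last bound is tight.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:small} uses only the first components of the filter entries, and accepts only steps with $\Delta q>0$. It therefore remains valid. So do \eqref{self} and Theorem~\ref{thm:count}. Condition \eqref{nondom} now holds on $H$ with $\varphi_k=f_k-\gamma h_k^\nu$. Lemma~\ref{lem:hv} gives $|H|=\OO(\epsilon^{-2\nu})$ for $\theta=0$, and $\sum_{k\in H}h_k=\OO(1)$ for $\theta=1$. Both upper bounds follow from Theorem~\ref{thm:count}. For tightness, apply Lemma~\ref{lem:real} to $N$ descent steps with $s_k^2=e$ and $h_k\equiv0$.
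\end{proof}

\section{A Line-search Filter Framework for Equality Constraints}\label{sec:ls}

Let $\mathcal{I}=\emptyset$. Algorithm~\ref{alg:ls} is the method of~\cite{WB}, with backtracking factor $1/2$. The filter is now represented by the region that it forbids. We take this region open to settle ties, and our examples work equally with closed regions. The method relies on the \emph{switching condition}
\begin{equation}\label{switch}
m_k>0\quad\text{and}\quad\alpha\,m_k^{s_f}>\delta h_k^{s_h},\qquad\text{where } m_k:=-g_k^\top d_k,
\end{equation}
and on the minimal stepsize
\[
\alpha_k^{\min}:=\gamma_\alpha\begin{cases}\min\{1-\beta,\ \gamma h_k/m_k,\ \delta h_k^{s_h}/m_k^{s_f}\}&\text{if }m_k>0,\\ 1-\beta&\text{otherwise.}\end{cases}
\]

\begin{algorithm}[ht]
\textbf{Initialization.} Choose $\beta,\gamma\in\,]0,1[$, $\sigma\in\,]0,1/2[$, $\gamma_\alpha\in\,]0,1]$, $\delta>0$, $s_h>1$, $s_f\ge1$, $x_0$, and $u>h_0$. Set $\F_0=\{(h,f):h>u\}$.

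\textbf{For} $k=0,1,2,\ldots$
\begin{enumerate}
\item \textbf{Direction:} Stop if $x_k$ is $\epsilon$-critical. Otherwise choose $B_k$ and let $d_k$ minimize $q_k(d)$ subject to $c(x_k)+J_kd=0$. If this problem is judged ill-conditioned, go to Step 3 instead.
\item \textbf{Line search:} For $\alpha=1,\frac12,\frac14,\ldots$, go to Step 3 if $\alpha<\alpha_k^{\min}$. Otherwise let $x=x_k+\alpha d_k$, and reject it if $(h(x),f(x))\in\F_k$. If it is not rejected:
\begin{itemize}
\item when \eqref{switch} holds, accept $x$ if $f(x)\le f_k-\sigma\alpha m_k$ ($f$-type);
\item when \eqref{switch} fails, accept $x$ if $h(x)\le\beta h_k$ or $f(x)\le f_k-\gamma h_k$ ($h$-type).
\end{itemize}
On acceptance, set $x_{k+1}=x$ and go to Step 4.
\item \textbf{Restoration:} The iteration is of $h$-type. Obtain a point $x_{k+1}$ whose pair lies outside the set $\F_{k+1}$ of Step 4 (stop if this fails).
\item \textbf{Update:} Set $\F_{k+1}=\F_k$ at an $f$-type iteration, and $\F_{k+1}=\F_k\cup\{(h,f):h>\beta h_k,\ f>f_k-\gamma h_k\}$ otherwise.
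\end{enumerate}
\caption{Line-search filter SQP.}\label{alg:ls}
\end{algorithm}

Note that $(h_k,f_k)\notin\F_k$ for all $k$. The local convergence theory of the method requires $s_f>2s_h$~\cite{WBloc}. We cover the whole range $s_f\ge s_h$, and set
\[
p_1:=\frac{s_f}{s_h},\qquad p_2:=\frac{s_f-1}{s_h-1},\qquad\text{so that } 1\le p_1\le p_2 .
\]
We keep the notation $k_\epsilon$, $K$, $H$, $R$, and add one assumption.

\begin{assumption}\label{as:ls}
There are $\omega,\bar h,\kappa>0$ such that:
\begin{enumerate}
\item $d_k$ is computed whenever $h_k\le\bar h$;
\item whenever $d_k$ is computed, $J_k$ has full row rank with singular values at least $\omega$, and $w^\top B_kw\ge\omega\|w\|_2^2$ on the null space of $J_k$;
\item the restoration phase returns points with $f_{k+1}\le f_k+\kappa h_k$.
\end{enumerate}
\end{assumption}

The first two items are assumed in~\cite{WB}. The third holds under Assumption~\ref{as:cq} if Newton restoration is used near feasibility, as in the proof of Lemma~\ref{lem:det}.

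Let $P_k$ be the orthogonal projector onto the null space of $J_k$, and let $E_k:=h_k+n\|P_kg_k\|_2^2$. The following estimates are of the kind used in~\cite{WB}.

\begin{lemma}\label{lem:dir}
Let Assumptions~\ref{as:smooth} and~\ref{as:ls} hold. There is $C\ge1$ such that, whenever $d_k$ is computed and $\alpha\in\,]0,1]$,
\[
\epsilon^2<E_k\le C,\qquad|m_k|\le CE_k,\qquad m_k\ge E_k/C\ \text{ if }h_k\le E_k/C,
\]
\[
h(x_k+\alpha d_k)\le(1-\alpha)h_k+C\alpha^2E_k,\qquad f(x_k+\alpha d_k)\le f_k-\alpha m_k+C\alpha^2E_k .
\]
\end{lemma}
\begin{proof}
Let $\pi=\|P_kg_k\|_2$. Since $\mu_k\le\sqrt n\,\pi$ and $x_k$ is not $\epsilon$-critical, $E_k>\epsilon^2$. Write $d_k=v+w$ with $w=P_kd_k$, so that $\|v\|_2\le h_k/\omega$. The optimality condition $P_kB_kd_k=-P_kg_k$ gives
\[
\omega\|w\|_2\le\pi+L\|v\|_2,\qquad\pi\le L(\|v\|_2+\|w\|_2),\qquad m_k=w^\top B_kw+w^\top B_kv-g_k^\top v .
\]
As $\pi\le L$ and $h_k\le u$, it follows that $E_k=\OO(1)$, $\|d_k\|^2=\OO(E_k)$, $|m_k|=\OO(E_k)$, and $m_k\ge E_k/C'-C'h_k$ for some constant $C'\ge1$. Take $C\ge2C'^2$ large enough and use Assumption~\ref{as:smooth}.
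\end{proof}

We call an iteration at which $d_k$ is computed \emph{tangential} if $h_k\le E_k/C$, and \emph{normal} otherwise. Let $c_1=(1-\sigma)/C^2$ and, in this section,
\[
a:=\min\left\{u,\ \bar h,\ \frac1C,\ \Big(\frac{c_1\beta}{2\delta C^{s_f}}\Big)^{1/(s_h-1)}\right\},\qquad\tau:=a\epsilon^{2p_2}.
\]
The counterpart of Lemma~\ref{lem:small} reads as follows.

\begin{lemma}\label{lem:lssmall}
Let Assumptions~\ref{as:smooth} and~\ref{as:ls} hold, with $s_f\ge s_h$. Every $h$-type iteration has $h_k>\tau$, and every $f$-type iteration decreases $f$ by $\Omega(\tau)$. Each iteration tries $\OO(\log(1/\epsilon))$ stepsizes.
\end{lemma}
\begin{proof}
By induction, we may assume that $\F_k\subset\{h>\beta\tau\}$.

Consider a tangential iteration. Let $\tilde h=\max\{h_k,\beta\tau\}\le E_k$, and let $\alpha^*$ be the largest power of $1/2$ not exceeding $c_1\tilde h/E_k$. Lemma~\ref{lem:dir} gives
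\[
f(x_k+\alpha^*d_k)\le f_k-\sigma\alpha^*m_k,\qquad h(x_k+\alpha^*d_k)\le(1-\alpha^*)h_k+\alpha^*\tilde h\le\tilde h .
\]
The trial pair is not in $\F_k$: either its first component is at most $\beta\tau$, or it is componentwise at most $(h_k,f_k)\notin\F_k$.

If \eqref{switch} holds at $\alpha^*$, then it holds for all larger stepsizes and $\alpha^*>\alpha_k^{\min}$. The iteration is then of $f$-type, with stepsize at least $\alpha^*$. If \eqref{switch} fails at $\alpha^*$, it fails for all smaller stepsizes. In both cases, an $f$-type iteration decreases $f$ by at least $\sigma\alpha^*m_k\ge\sigma c_1\beta\tau/(2C)$.

Suppose now that $h_k\le\tau$. By the choice of $a$, the direction is computed, the iteration is tangential, and
\[
\alpha^*m_k^{s_f}>\frac{c_1\beta\tau}{2E_k}\Big(\frac{E_k}{C}\Big)^{s_f}\ge\frac{c_1\beta}{2C^{s_f}}\,\tau\,\epsilon^{2(s_f-1)}\ge\delta\tau^{s_h}\ge\delta h_k^{s_h}.
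\]
So the iteration is of $f$-type, which completes the induction.

At a normal $f$-type iteration we have $\tau<h_k\le u$ and $0<m_k\le C^2h_k$. By \eqref{switch},
\[
\alpha m_k>\delta h_k^{s_h}m_k^{1-s_f}\ge\delta C^{2-2s_f}u^{s_h-s_f}h_k=\Omega(\tau).
\]
Finally, the line search stops at or before $\alpha^*=\Omega(\tau)$ if $h_k\le\tau$. If $h_k>\tau$, then $\alpha_k^{\min}=\Omega(\tau^{s_h})$, because $m_k\le C^2$.
\end{proof}

\begin{theorem}\label{thm:ls}
Under Assumptions~\ref{as:smooth}, \ref{as:bound}, and~\ref{as:ls}, Algorithm~\ref{alg:ls} satisfies
\[
k_\epsilon=\begin{cases}\OO\big(\epsilon^{-2(p_1+p_2-1)}\big)&\text{if }s_f>s_h,\\[2pt]
\OO\big(\epsilon^{-2}\log(1/\epsilon)\big)&\text{if }s_f=s_h.\end{cases}
\]
\end{theorem}
\begin{proof}
Condition \eqref{nondom} holds on $H$, and on each of its subsets, with $\varphi_k=f_k-\gamma h_k$ and $\nu=1$. By Lemmas~\ref{lem:hv} and~\ref{lem:lssmall}, $|H|=\OO(1/\tau)$ and $\sum_{k\in H}h_k=\OO(\log(1/\epsilon))$. The $f$-type iterations decrease $f$ by at most $f_{\max}-f_{\min}+R$ in total, so
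\begin{equation}\label{lscount}
K=\OO\big((1+R)\epsilon^{-2p_2}\big).
\end{equation}

It remains to bound $R$. A restoration increases $f$ by at most $\kappa h_k$. A line-search step increases it by at most $2CE_k$, which is at most $2C^2h_k$ at a normal iteration. Together, these two cases contribute $\OO(\log(1/\epsilon))$ to $R$.

Consider a tangential step that increases $f$. By Lemma~\ref{lem:dir}, $C\alpha E_k>m_k\ge E_k/C$, so $\alpha>C^{-2}$. As \eqref{switch} fails, $C^{-2}(E_k/C)^{s_f}\le\delta h_k^{s_h}$. Hence
\[
\epsilon^2<E_k\le C_1h_k^{1/p_1},\qquad C_1:=(\delta C^{s_f+2})^{1/s_f}.
\]
Such a step thus has $h_k>(\epsilon^2/C_1)^{p_1}$ and increases $f$ by $\OO(h_k^{1/p_1})$. Apply Lemma~\ref{lem:hv} to these iterations alone, with $\theta=1/p_1$ and with this lower bound on $h_k$ in place of $\tau$. Their contribution to $R$ is $\OO(\epsilon^{2-2p_1})$ if $p_1>1$, and $\OO(\log(1/\epsilon))$ if $p_1=1$. The result follows from \eqref{lscount}.
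\end{proof}

Both factors in \eqref{lscount} can be attained in the same run. In the example below, the algorithm first builds a wall in the filter at $h\approx\epsilon^{2p_2}$. It then repeatedly climbs to the top of the wall and creeps down along it.

\begin{theorem}\label{thm:lslow}
Both bounds of Theorem~\ref{thm:ls} are tight, for problems in $\R^3$ with one constraint on which the restoration phase is never called.
\end{theorem}
\begin{proof}
For $s_f=s_h$, use the example of Theorem~\ref{thm:log} with $\rho^\circ=1$. By \eqref{pred}, a descent step has $h_k=0$ and $0<m_k\le\frac54s_k^2$. So \eqref{switch} holds at $\alpha=1$, and $f$ decreases by $s_k^2>\sigma m_k$. An ascent step has $m_k<0$ and reaches $h=0$. By \eqref{sep}, no iterate is forbidden. Algorithm~\ref{alg:ls} therefore produces the same iterates.

From now on, let $s_f>s_h$, $e=16\epsilon^2$, and $s=\sqrt e$.

\emph{Levels.} Define $A$ by $\delta A^{s_h}=(2e)^{s_f}$, so that $A=\Theta(e^{p_1})$. Set $w_1=\beta A$. Given $w_i$, let $\alpha_i$ be the power of $1/2$ in $[w_i/e,2w_i/e[$, and set
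\[
\eta_i=\frac{w_i}{1+\alpha_i},\qquad w_{i+1}=\beta\eta_i .
\]
For small $\epsilon$ we have $\alpha_i\le1/2$, and hence
\begin{equation}\label{levels}
\eta_i<w_i\le\alpha_ie<4\eta_i .
\end{equation}
Let $T$ be the first index such that $\alpha_Te^{s_f}>\delta\eta_T^{s_h}$. By \eqref{levels}, this inequality holds once $\delta\eta_i^{s_h-1}\le e^{s_f-1}$. As $\eta_i\le\beta^iA$, we get $T=\OO(\log(1/\epsilon))$. Also $\delta\eta_T^{s_h}<4\eta_Te^{s_f-1}$, so
\begin{equation}\label{alphaT}
\eta_T=\OO(e^{p_2}),\qquad\alpha_T=\OO(e^{p_2-1}).
\end{equation}
Take $\epsilon$ so small that $e\le1/9$, $A<u$, and $A\le e/(4T^2)$. Then $N':=\lfloor e/A\rfloor\ge2T$.

\emph{Problem and directions.} With $x=(t,z,y)$ and $X=\{|z|\le1\}$, let
\[
f(x)=\phi(t),\qquad c(x)=y+\psi(t)+\tfrac12z^2 ,
\]
where $\phi$ and $\psi$ are specified below. At every iterate but the last, we will have $\phi'=-s$, $\psi'=0$, and $c=h_k\in\,]0,A]$. Then $g_k=(-s,0,0)^\top$, $J_k=(0,z_k,1)$, and $\mu_k\ge s>\epsilon$. We start at $z_0=0$ and use directions $d_k=(d_t,d_z,-h_k-z_kd_z)^\top$ of two kinds.
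\begin{itemize}
\item A \emph{jump} has $(d_t,d_z)=(2s,0)$, so that $m_k=2e$. It is taken with $\alpha=1$.
\item A \emph{creep} at $h_k=\eta_i$ has $d_t=s$, $d_z^2=2\eta_i/\alpha_i<2e$, and $z_kd_z\le0$, so that $m_k=e$. It is taken with $\alpha=\alpha_i$.
\end{itemize}
All trial points have $|z|\le\sqrt{2e}\le1$, and $\|d_k\|_2^2\le7e$. Take
\[
B_k=I-\frac{d_kd_k^\top}{\|d_k\|_2^2}+\frac{g_kg_k^\top}{m_k}.
\]
Its eigenvalues lie in $[0,2]$ and its determinant is $m_k/\|d_k\|_2^2\ge1/7$. The eigenvalues therefore lie in $[1/28,2]$. Since $B_kd_k=-g_k$ and $d_k$ satisfies the linearized constraint, $d_k$ is the direction computed in Step 1.

\emph{Schedule.} There are $\lfloor1/e\rfloor$ phases, with reference values $F=0,-8e,-16e,\dots$ Each phase has cycles $j=1,\dots,N'$. Cycle $j$ starts at the pair $(A,F-jA)$ and, with $i=\min\{j,T\}$, consists of:
\begin{enumerate}
\item[(a)] a jump to $(\eta_i,F+(2+j/T)e)$ if $j<T$, or to $(\eta_T,F+4e)$ if $j\ge T$;
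\item[(b)] one creep if $j<T$, or $1/\alpha_T$ creeps if $j\ge T$;
\item[(c)] a jump to the start of the next cycle, which may belong to the next phase.
\end{enumerate}
The very last jump goes instead to $(0,F-8e)$, at a point where $\phi'=0$. That point is critical.

For a jump from $x_k$, let $\phi$ be affine with slope $-s$, and $\psi$ constant, from the landing point of the previous jump (or from $t_0$) up to $t_k+s$. At $t_k+2s$, prescribe $\phi=f_{k+1}$ and $\psi=\psi(t_k)+h_{k+1}$, the slopes given above, and zero second derivatives. The jump then reaches the required pair. Consecutive nodes are between $s$ and $2s$ apart, and the values differ by $\OO(e)$. So Lemma~\ref{lem:herm} yields $\phi$ and $\psi$ with uniformly bounded first and second derivatives. As $|f_k|\le10$, all the assumptions hold with constants independent of $\epsilon$. The trial points of a creep lie where $\phi$ is affine and $\psi$ is constant, so
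\begin{equation}\label{creep}
f(x_k+\alpha d_k)=f_k-\alpha e,\qquad h(x_k+\alpha d_k)=\Big(1-\alpha+\frac{\alpha^2}{\alpha_i}\Big)\eta_i .
\end{equation}

\emph{Verification.} We show by induction that the algorithm follows the schedule, and that the only $h$-type iterations of a phase are the jumps (a) and the creeps with $j<T$. These add to the filter, respectively, the quadrants
\begin{align*}
U_j&=\{h>w_1,\ f>F-jA-\gamma A\},\\
V_j&=\{h>w_{j+1},\ f>F+(2+j/T)e-\gamma\eta_j\}.
\end{align*}
Quadrants from earlier phases lie in $\{f>F+6e\}$. They are irrelevant, since all trial points of the current phase have $f\le F+4e$.

In (a), condition \eqref{switch} fails at $\alpha=1$ by the definition of $A$. The new violation satisfies $\eta_i<w_i\le\beta A$, and all quadrants of the current phase lie in $\{h>w_i\}$. The jump is accepted as an $h$-type step.

In (b), every creep starts with $f_k\ge F+(2+i/T)e$. Let $2\alpha_i\le\alpha\le1$. By \eqref{creep}, the trial pair has $h\ge(1+\alpha)\eta_i>w_i$ and $f\ge F+e$. There are three cases.
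\begin{itemize}
\item If $i=1$, the pair lies in $U_1$.
\item If $i>1$ and $\alpha\le1/T$, then $f\ge F+(2+(i-1)/T)e$, and the pair lies in $V_{i-1}$.
\item If $\alpha>1/T$, then \eqref{levels} gives $h\ge\alpha^2\eta_i/\alpha_i>e/(4T^2)\ge A$, and the pair lies in $U_1$.
\end{itemize}
All these stepsizes are rejected. At $\alpha=\alpha_i$ the violation equals $\eta_i<w_i$, so the pair is not forbidden. The objective decreases by $\alpha_im_k>\eta_i$, which passes both acceptance tests and shows that $\alpha_i>\alpha_k^{\min}$. By the definition of $T$, the step is of $h$-type if $i<T$ and of $f$-type if $i=T$.

In (c), we have $h_k<A$, so \eqref{switch} holds at $\alpha=1$. The objective falls from at least $F+e$ to at most $F-(j+1)A$. This value is below all quadrants, and the decrease exceeds $e>\sigma m_k$. The jump is accepted as an $f$-type step.

Counting only the creeps with $j\ge T$ and using \eqref{alphaT},
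\[
k_\epsilon\ge\Big\lfloor\frac1e\Big\rfloor\frac{N'-T}{\alpha_T}=\Omega\big(e^{-1}e^{1-p_1}e^{1-p_2}\big)=\Omega\big(\epsilon^{-2(p_1+p_2-1)}\big).\qedhere
\]
\end{proof}

\begin{corol}
Under the assumptions of Theorem~\ref{thm:ls}, the worst-case number of iterations of Algorithm~\ref{alg:ls} is $\Theta(\epsilon^{-310/11})$ for the values $s_f=2.3$ and $s_h=1.1$ of~\cite{IPOPT}. For every choice with $s_f>2s_h$, it grows faster than $\epsilon^{-6}$. Outside the restoration phase, each iteration costs $\OO(\log(1/\epsilon))$ function evaluations.
\end{corol}
\begin{proof}
In the first case, $p_1=23/11$ and $p_2=13$. In the second, $p_2\ge p_1>2$. The last claim is part of Lemma~\ref{lem:lssmall}.
\end{proof}

\begin{remark}
The corollary concerns Algorithm~\ref{alg:ls}, not the IPOPT code, which adds a barrier term, second-order corrections, and heuristics that reset the filter. Also, when $s_f>s_h$, our example uses matrices $B_k$ that are allowed by the theory of~\cite{WB} but are not exact Hessians.
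\end{remark}

\section{Conclusions}\label{sec:conc}

We have determined the worst-case iteration complexity of the two standard filter methods, using a weighted hypervolume to control how much the objective function can increase. The trust-region method needs $\Theta(\epsilon^{-4})$ iterations in general and $\Theta(\epsilon^{-2}\log(1/\epsilon))$ under bounded deterioration, which a wider filter margin reduces to $\Theta(\epsilon^{-2})$. The line-search method needs $\Theta(\epsilon^{-2}\log(1/\epsilon))$ iterations when its switching exponents are equal, and polynomially more when $s_f>s_h$, a range that includes all the values covered by its local convergence theory. The corresponding bounds on function evaluations are sharp up to one logarithmic factor.

We have not treated the range $s_f<s_h$, nor the cost of restoration far from the feasible set, which depends on the procedure chosen. It also remains open whether the exponent $2(p_1+p_2-1)$ is attained with exact Hessians, and what the complexity becomes when those Hessians are Lipschitz continuous.

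\end{document}
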